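\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\Os}{\Omega_s}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\title{Parameter-robust preconditioning for fictitious domain discretizations of fluid--structure interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

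\begin{document}
\maketitle

\begin{abstract}
We construct a preconditioner for the monolithic four-field system that couples an incompressible fluid to an immersed elastic solid through a distributed Lagrange multiplier. The condition number is bounded independently of the viscosity, the densities, the stiffness, the time step and the mesh sizes, uniformly over configurations of the solid with a given bi-Lipschitz constant. With energy norms on the velocities, no preconditioner that separates the pressure from the multiplier has this property. We couple these two unknowns through an auxiliary pressure on the solid, using only second-order elliptic operators on fixed meshes. The bound holds for conforming and for stabilized low-order schemes under a mesh ratio condition. After an energy-stable relaxation of the kinematic constraint, it holds for general inf-sup stable Stokes pairs, every mesh ratio, and inexact integration of the coupling term.
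\end{abstract}

\noindent\textbf{Key words.} operator preconditioning, fluid--structure interaction, fictitious domain methods, auxiliary space methods.

\smallskip
\noindent\textbf{MSC codes.} 65F08, 65N30, 65N85, 74F10

\section{Introduction}\label{sec:intro}

The fictitious domain method with distributed Lagrange multiplier (FD-DLM) simulates an elastic body in an incompressible fluid on two independent meshes, neither of which changes in time~\cite{BCG15,BG17}. Its monolithic form is stable for every time step. The price is a double saddle point system at each step, in the fluid velocity, the solid velocity, the pressure and the multiplier. This system is stable uniformly in the mesh sizes, and its conditioning is insensitive to small cut cells~\cite{BG17,BCG26}. Those results hold for fixed physical parameters. Implicit coupling, however, is most needed for stiff solids and large time steps, and so one wants a solver that is uniform in the parameters too.

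Block preconditioners for the four-field system were studied computationally in~\cite{BCGS24}. The analysis of solvers has concentrated on the elliptic interface problem, a pressure-free model of this system~\cite{BFHM26,Feder}. The closest work is that of Feder~\cite{Feder}. Using operator preconditioning~\cite{MW}, he proves that a block-diagonal preconditioner for the scalar model is robust in the coefficient jump, assuming exact integration and a background mesh sufficiently finer than the immersed one. He names monolithic fluid--structure interaction as the next goal. For the related implicit immersed boundary equations there are effective multigrid methods, but they come without a convergence theory~\cite{GPG15,GG26}. On fitted meshes, robust preconditioners are known in norms augmented by a divergence term~\cite{XY15} and for rigid bodies~\cite{Xin26}. Even in the fitted case, the robustness of the natural pressure preconditioner under simultaneous jumps of viscosity and density was left unproved in~\cite{OPR06}; see also~\cite{FK20}.

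In this work we give a parameter-robust preconditioner for the four-field system. The new difficulty is that the fluid feels the pressure $p$ and the multiplier $\lambda$ only through the sum of $\nabla p$ and $\lambda$. If these cancel inside the body, only the solid responds, and a stiff or heavy solid responds very little. The Schur complement therefore has an infinite-dimensional near-kernel that mixes $p$ and $\lambda$. As a consequence, adding a pressure block to the preconditioner of~\cite{Feder} cannot give a robust method (Proposition~\ref{prop:lower}). We parametrize the near-kernel by a scalar function on the solid, and we prove that every pair $(p,\lambda)$ splits stably into a fluid pressure, a multiplier and such a \emph{solid pressure} (Theorems~\ref{thm:split} and~\ref{thm:split-h}). The resulting correction is an auxiliary space term in the sense of~\cite{Xu96}, analogous to the gradient correction of Hiptmair and Xu~\cite{HX07}. It costs two scalar elliptic solves on the reference solid mesh.

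Our main result is Theorem~\ref{thm:main}. It bounds the condition number independently of the viscosity, the densities, the stiffness, the time step and both mesh sizes, for any solid at least as dense as the fluid. The solid may undergo large deformations and may enclose fluid cavities. Under a mesh ratio condition, the theorem applies to the conforming scheme with $\mathcal Q^2$--$\mathcal P^0$ fluid elements and to the stabilized equal-order scheme. If a scaled mass matrix is added to the multiplier equation, in the manner of the dynamic augmented Lagrangian method~\cite{KEH15}, it applies to general inf-sup stable pairs, with quadrature and with no condition on the mesh ratio. We show that this relaxation preserves energy stability, and we bound its effect on the solution. With multilevel solvers for the blocks, the cost of a time step is linear in the number of unknowns. To our knowledge, no preconditioner for an unfitted fluid--structure discretization had been proved uniform in these parameters. Our lemmas also answer the question of~\cite{OPR06} at the operator level whenever the more viscous phase is the denser one (Proposition~\ref{prop:twophase}).

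Section~\ref{sec:problem} states the problem and Section~\ref{sec:operator} analyzes it in function spaces. Section~\ref{sec:discrete} treats the finite element schemes, the matrix preconditioner and its cost. Section~\ref{sec:conclusions} lists what remains open, and Appendix~\ref{sec:appendix} contains three auxiliary lemmas.

\section{Problem and operator form}\label{sec:problem}

\subsection{Notation}
We write $(\cdot,\cdot)_\omega$ for the inner product of $L^2(\omega)$, and $\norm{\cdot}_{k,\omega}$, $|\cdot|_{k,\omega}$ for the norm and seminorm of $H^k(\omega)$. The set $\omega$ is omitted when it is the whole domain of the function. An asterisk marks adjoints and dual norms. Matrices are set in sans-serif type.

The relation $x\lesssim y$ means $x\le Cy$, and $x\simeq y$ means $x\lesssim y\lesssim x$. The constant $C$ depends only on the sets $\Om,\Os$ and the numbers $L,C_e$ introduced below. In Section~\ref{sec:discrete} it may also depend on the mesh regularity, the polynomial degrees and the constants in the assumptions made there. It never depends on the physical parameters, the time step or the mesh sizes.

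\subsection{Fluid--structure interaction problem}
Let $\Om\subset\mathbb R^d$, $d\in\{2,3\}$, be a box of unit diameter. The reference solid $\Os\Subset\Om$ is a connected Lipschitz polytope. The components of $\Om\setminus\overline{\Os}$ are $\omega_0,\dots,\omega_m$, where $\omega_0$ is adjacent to $\partial\Om$ and the others, if any, are cavities. The current position of the solid is $\Phi(\Os)$, where $\Phi$ is a homeomorphism of $\Om$ onto itself such that $\Phi$ and $\Phi^{-1}$ have Lipschitz constant at most $L$.

The fluid has viscosity $\nu>0$ and density $\rho_f\ge0$. As in~\cite{BG17}, the solid is incompressible, and its stress is the fluid stress plus an elastic term. It has density $\rho_s\ge\rho_f$ and elastic modulus $\kappa\ge0$. We consider one backward Euler step of length $\Delta t$, with geometry and convection treated explicitly, and set
\[
\sigma\coloneqq\rho_f/\Delta t,\qquad \delta\coloneqq(\rho_s-\rho_f)/\Delta t,\qquad \gamma\coloneqq\kappa\Delta t .
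\]
With $\varepsilon$ the symmetric gradient, the fluid and solid forms are
\[
a_f(u,v)\coloneqq\sigma(u,v)_\Om+2\nu(\varepsilon(u),\varepsilon(v))_\Om,\qquad
a_s(X,Y)\coloneqq\delta(X,Y)_{\Os}+\gamma\,e(X,Y).
\]
Let $Rv\coloneqq(v\circ\Phi)|_{\Os}$. We assume that the elastic form $e$ is symmetric and satisfies
\begin{equation}\label{eq:e}
C_e^{-1}\inf_{\zeta}\norm{Y-R\zeta}_1^2\le e(Y,Y)\le C_e|Y|_1^2\qquad\forall Y\in H^1(\Os)^d,
\end{equation}
where $\zeta$ ranges over the infinitesimal rigid motions. This covers the model $e(X,Y)=(\nabla X,\nabla Y)$ of~\cite{BG17,BCG26} and, by Korn's inequality, linear elasticity in the current configuration. Since $\Phi(\Os)$ contains a ball of radius $\gtrsim1$, we have $|R\zeta|_1\lesssim\norm{R\zeta}_0$, so~\eqref{eq:e} implies
\begin{equation}\label{eq:garding}
|Y|_1^2\lesssim e(Y,Y)+\norm Y_0^2 .
\end{equation}

\subsection{Fictitious domain formulation}
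The unknowns are the fluid velocity $u$, the solid velocity $X$, the pressure $p$ and the multiplier $\lambda$. They belong to
\[
V=H^1_0(\Om)^d,\qquad S=H^1(\Os)^d,\qquad Q=L^2(\Om)/\mathbb R,\qquad \Lambda=S^\ast .
\]

\begin{problem}\label{prob:weak}
Given $f\in V^\ast$ and $g\in S^\ast$, find $(u,X,p,\lambda)\in V\times S\times Q\times\Lambda$ such that
\[
\Acal\begin{bmatrix}u\\X\\p\\\lambda\end{bmatrix}\coloneqq
\begin{bmatrix}A_f&0&\nabla&R^\ast\\0&A_s&0&-I\\-\dv&0&0&0\\R&-I&0&0\end{bmatrix}
\begin{bmatrix}u\\X\\p\\\lambda\end{bmatrix}=\begin{bmatrix}f\\g\\0\\0\end{bmatrix},
\]
where $A_f$ and $A_s$ are the operators of $a_f$ and $a_s$.
\end{problem}

This is a saddle point problem on $W\coloneqq V\times S$ and $\Sigma\coloneqq Q\times\Lambda$, with forms
\[
a((u,X),(v,Y))\coloneqq a_f(u,v)+a_s(X,Y),\qquad b((v,Y),(p,\lambda))\coloneqq\dual{\lambda}{Rv-Y}-(p,\dv v).
\]

\section{Operator based preconditioning}\label{sec:operator}

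We use two pairs of weights, one for the fluid and one for the solid:
\[
\sigma_1\coloneqq\sigma+\nu,\quad \nu_1\coloneqq\nu,\qquad\qquad \sigma_2\coloneqq\sigma_1+\delta,\quad \nu_2\coloneqq\nu+\gamma .
\]
For $v\in V$, $Y\in S$ and $i=1,2$, define
\[
\norm v_V^2\coloneqq\sigma_1\norm v_0^2+\nu|v|_1^2,\qquad
\norm Y_{N_i}^2\coloneqq\sigma_i\norm Y_0^2+\nu_i|Y|_1^2,\qquad
\norm Y_S^2\coloneqq a_s(Y,Y)+\norm Y_{N_1}^2 .
\]
The inequalities of Korn and Poincar\'e give $\norm v_V^2\simeq a_f(v,v)$. By~\eqref{eq:e},
\begin{equation}\label{eq:chain}
\norm Y_{N_1}\le\norm Y_S\lesssim\norm Y_{N_2},\qquad \sigma_2\norm Y_0^2+\nu_2e(Y,Y)\lesssim\norm Y_S^2 .
\end{equation}
The norms on $W$ and $\Sigma$ are
\begin{equation}\label{eq:norms}
\norm{(v,Y)}_W^2\coloneqq\norm v_V^2+\norm Y_S^2,\qquad
\norm{(p,\lambda)}_\Sigma^2\coloneqq\norm{\nabla p+R^\ast\lambda}_{V^\ast}^2+\norm\lambda_{S^\ast}^2 .
\end{equation}
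For $\omega\subset\Om$ we also need the seminorm behind the Cahouet--Chabard preconditioner~\cite{CC88},
\begin{equation}\label{eq:Q}
\norm p_{Q(\omega)}^2\coloneqq\inf_{r\in H^1(\omega)}\bigl\{\nu^{-1}\norm{p-r}_{0,\omega}^2+\sigma_1^{-1}|r|_{1,\omega}^2\bigr\},\qquad \norm p_Q\coloneqq\norm p_{Q(\Om)} .
\end{equation}

\subsection{Preliminaries}
Composition with $\Phi$ or $\Phi^{-1}$ is bounded in the $L^2$ norm and in the $H^1$ seminorm. Stein's extension operator for a Lipschitz domain is bounded in $L^2$ and $H^1$ simultaneously~\cite[Chapter~VI]{Stein}. Combining these facts with fixed cutoff functions gives the first lemma.

\begin{lemma}[Extensions]\label{lem:ext}
There is a linear $E\colon S\to V$ with $RE=I$ and $\norm{EY}_k\lesssim\norm Y_k$ for $k=0,1$. For each $j$ there is a linear extension $E_j\colon L^2(\omega_j)\to L^2(\Om)$, bounded in $L^2$ and in $H^1$, whose values vanish on $\omega_i$ for $i\ne j$.
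\end{lemma}

Since $\sigma_1\ge\nu$, we have $\norm{EY}_V\lesssim\norm Y_{N_1}$. Also $\norm{Rv}_{N_1}\lesssim\norm v_V$, and therefore
\begin{equation}\label{eq:Rstar}
\norm{R^\ast\lambda}_{V^\ast}\simeq\norm\lambda_{N_1^\ast}\qquad\forall\lambda\in\Lambda .
\end{equation}
The equivalence in the next lemma is the uniform inf-sup condition of~\cite{MSW}.

\begin{lemma}\label{lem:J}
There is a linear operator $J$, bounded from $H^{-1}(\Om)^d$ to $L^2(\Om)$ and from $L^2(\Om)^d$ to $H^1(\Om)$, such that $J\nabla p-p$ is constant for all $p\in L^2(\Om)$. Moreover,
\[
\norm{J\eta}_Q\lesssim\norm\eta_{V^\ast}\quad\forall\eta\in V^\ast,\qquad \norm{\nabla p}_{V^\ast}\simeq\norm p_Q\quad\forall p\in L^2(\Om).
\]
\end{lemma}

\begin{proof}
The regularized Poincar\'e operator of a domain that is star-shaped with respect to a ball has the properties in the first sentence~\cite[Section~3]{CM10}. If $z$ is the Riesz representative of $\eta$ in $V$, then $\eta=\sigma_1z-\nu\Delta z$. Taking $r=\sigma_1Jz$ in~\eqref{eq:Q} gives $\norm{J\eta}_Q\lesssim\norm z_V=\norm\eta_{V^\ast}$. For $\eta=\nabla p$ this is half of the equivalence. The other half follows from $(p,\dv v)=(p-r,\dv v)-(\nabla r,v)$.
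\end{proof}

We need a similar bound on the deformed fluid regions $\Phi(\omega_j)$, with a constant that depends on $\Phi$ only through $L$. We obtain it from local test functions.

\begin{lemma}\label{lem:patch}
Let $\omega\subset\Om$ be a Lipschitz polytope with a shape regular, quasi-uniform mesh of size $\epsilon$ and open vertex patches $U_z$. For $\phi\in L^2(\Om)$, let $c_z$ be the mean of $\phi$ on $\Phi(U_z)$, and let $\osc^2\coloneqq\sum_z\norm{\phi-c_z}_{0,\Phi(U_z)}^2$. Then there is $v\in H^1_0(\Phi(\omega))^d$ with
\[
(\phi,\dv v)=\osc^2,\qquad \epsilon^{-1}\norm v_0+|v|_1\lesssim\osc .
\]
The constant depends only on $L$ and the mesh regularity.
\end{lemma}

\begin{proof}
Each $U_z$ consists of a bounded number of shape regular cells connected through faces. Hence $U_z$ and $\Phi(U_z)$ are John domains with uniform constants. On a John domain, the divergence has a right inverse from mean-free $L^2$ functions to $H^1_0$, whose norm depends only on $d$ and the John constant~\cite{ADM06,DRS10}. So there is $v_z\in H^1_0(\Phi(U_z))^d$ with $\dv v_z=\phi-c_z$ and $|v_z|_1\lesssim\norm{\phi-c_z}_{0,\Phi(U_z)}$. Friedrichs' inequality gives $\norm{v_z}_0\lesssim\epsilon|v_z|_1$. The patches have bounded overlap, so $v=\sum_zv_z$ has the stated properties.
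\end{proof}

\begin{lemma}\label{lem:local}
For a Lipschitz polytope $\omega\subset\Om$ and $\phi\in L^2(\Om)$,
\[
\norm{\phi\circ\Phi}_{Q(\omega)}\lesssim\sup_{0\ne v\in H^1_0(\Phi(\omega))^d}\frac{(\phi,\dv v)}{\norm v_V},
\]
with a constant depending only on $\omega$ and $L$.
\end{lemma}

\begin{proof}
Refine a fixed triangulation of $\omega$ uniformly to a size $\epsilon\simeq(\nu/\sigma_1)^{1/2}\le1$. The field $v$ of Lemma~\ref{lem:patch} satisfies $\norm v_V\lesssim\nu^{1/2}\osc$, so the supremum is $\gtrsim\nu^{-1/2}\osc$. Let $\psi=\phi\circ\Phi$, let $\theta_z$ be the hat functions, and put $r=\sum_zc_z\theta_z$. Then
\[
\psi-r=\sum_z(\psi-c_z)\theta_z,\qquad \nabla r=\sum_z(c_z-\psi)\nabla\theta_z .
\]
Hence $\norm{\psi-r}_{0,\omega}+\epsilon|r|_{1,\omega}\lesssim\osc$, which gives $\norm\psi_{Q(\omega)}\lesssim\nu^{-1/2}\osc$.
\end{proof}

\subsection{Robust stability of the fluid--structure problem}

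\begin{theorem}\label{thm:cont}
In the norms~\eqref{eq:norms}, $\Acal\colon W\times\Sigma\to(W\times\Sigma)^\ast$ is an isomorphism with $\norm\Acal+\norm{\Acal^{-1}}\lesssim1$.
\end{theorem}

\begin{proof}
For fixed parameters, Lemma~\ref{lem:J} shows that $\norm\cdot_\Sigma$ is equivalent to the usual norm, so $\Sigma$ is complete. We check Brezzi's conditions. By definition, $\norm\xi_\Sigma=\norm{b(\cdot,\xi)}_{W^\ast}$, so the continuity and inf-sup constants of $b$ equal one. The form $a$ is bounded. On the kernel of $b$ we have $Y=Rv$, hence $\norm Y_{N_1}\lesssim\norm v_V$, and $a$ is coercive there.
\end{proof}

The real task is to realize the Riesz map of $\Sigma$. It cannot be replaced by a block-diagonal operator. To see why, consider the spaces of \emph{solid pressures}
\[
Z^0\coloneqq\{q\in L^2(\Om): q=0\text{ on }\omega_0,\ q\text{ is constant on each }\omega_j\},\qquad Z^1\coloneqq Z^0\cap H^1(\Om),
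\]
with the norm
\[
\norm q_Z^2\coloneqq\inf_{r\in Z^1}\bigl\{\nu_2^{-1}\norm{q-r}_0^2+\sigma_2^{-1}|r|_1^2\bigr\}.
\]
We write $\tilde q\coloneqq q\circ\Phi^{-1}$. For $q\in Z^1$ we define $Dq\coloneqq|\det\nabla\Phi|\,(\nabla\Phi)^{-\top}\nabla q\in L^2(\Os)^d$, so that $\norm{Dq}_0\lesssim|q|_1$.

\begin{lemma}\label{lem:D}
The operator $D$ extends to a map $Z^0\to\Lambda$ such that, for all $q\in Z^0$ and $Y\in S$,
\[
R^\ast Dq=\nabla\tilde q,\qquad |\dual{Dq}Y|\lesssim\norm q_0\,e(Y,Y)^{1/2}\lesssim\norm q_0|Y|_1,\qquad \norm{Dq}_{S^\ast}\lesssim\norm q_Z .
\]
\end{lemma}

\begin{proof}
For $q\in Z^1$ and $v\in H^1(\Om)^d$, a change of variables gives $(Dq,Rv)=(\nabla\tilde q,v)=-(\tilde q,\dv v)$. This proves the first claim for $q\in Z^1$. For the second, take $v=\zeta+E(Y-R\zeta)$ with $\zeta$ a rigid motion, note that $\dv\zeta=0$, and use~\eqref{eq:e}. Both claims extend to $Z^0$ by density. For the third, write $q=(q-r)+r$ and use~\eqref{eq:chain}.
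\end{proof}

Thus the pair $Gq\coloneqq(\tilde q,-Dq)\in\Sigma$ exerts no force on the fluid, and
\begin{equation}\label{eq:G}
\norm{Gq}_\Sigma\lesssim\norm q_Z .
\end{equation}

\begin{proposition}\label{prop:lower}
Equip $W$ with $\norm\cdot_W$, and $Q$ and $\Lambda$ with any two Hilbert norms, which may depend on the parameters. In the product norm, the condition number of $\Acal$ is $\gtrsim\max\{\nu_2/\nu_1,\sigma_2/\sigma_1\}^{1/2}$.
\end{proposition}

\begin{proof}
For $\xi\in\Sigma$, the dual norm of $\Acal(0,\xi)$ is $\norm\xi_\Sigma$. In a product norm, $(\tilde q,0)$ is not longer than $Gq$. So for $0\ne q\in Z^0$ the condition number is at least
\[
\norm{(\tilde q,0)}_\Sigma/\norm{Gq}_\Sigma\gtrsim\norm{\tilde q}_Q/\norm q_Z .
\]
For a fixed $0\ne q\in C_c^\infty(\Os)$ we have $\norm q_Z^2\lesssim\sigma_2^{-1}$, while $\nu\le\sigma_1$ and Poincar\'e's inequality give $\norm{\tilde q}_Q^2\gtrsim\sigma_1^{-1}$. Next let $\norm{q_n}_0=1$ and $q_n\rightharpoonup0$ in $Z^0$. Then $\norm{q_n}_Z^2\le\nu_2^{-1}$. The minimizers in~\eqref{eq:Q} for $\tilde q_n$ tend to zero weakly in $H^1$, hence strongly in $L^2$. Therefore $\liminf_n\norm{\tilde q_n}_Q^2\gtrsim\nu^{-1}$.
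\end{proof}

\subsection{The pressure--multiplier block}\label{sec:block}
We now show that the range of $G$ is the only obstruction. The key step is to extract a solid pressure from the multiplier by an operator that does not depend on the parameters.

\begin{lemma}\label{lem:T}
There is a linear operator $T\colon\Lambda\to Z^0$ such that
\begin{enumerate}
\item[(a)] $T\lambda\in Z^1$ and $|T\lambda|_1\lesssim\norm\lambda_0$ for all $\lambda\in L^2(\Os)^d$;
\item[(b)] $\norm{T\lambda}_Z\lesssim\norm\lambda_{N_2^\ast}$ for all $\lambda\in\Lambda$;
\item[(c)] $\norm{\lambda+DT\lambda}_{N_1^\ast}\lesssim\norm{\nabla p+R^\ast\lambda}_{V^\ast}$ for all $\lambda\in\Lambda$ and all $p\in L^2(\Om)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\coloneqq-JR^\ast\lambda$ and $\psi\coloneqq\phi\circ\Phi$, and let $\bar\psi_j$ be the mean of $\psi$ on $\omega_j$. Define
\[
\chi\coloneqq\sum_{j=0}^mE_j(\psi|_{\omega_j}-\bar\psi_j),\qquad T\lambda\coloneqq\psi-\bar\psi_0-\chi .
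\]
On $\omega_j$ we have $T\lambda=\bar\psi_j-\bar\psi_0$, so $T\lambda\in Z^0$. By Lemmas~\ref{lem:ext} and~\ref{lem:J}, $T$ is bounded from $(H^1(\Os)^d)^\ast$ to $L^2(\Om)$ and from $L^2(\Os)^d$ to $H^1(\Om)$, in the unweighted norms. This proves (a).

For (b), let $z$ be the Riesz representative of $\lambda$ for $\norm\cdot_{N_2}$. Then $\lambda=\sigma_2z+\lambda'$ with $\dual{\lambda'}Y=\nu_2(\nabla z,\nabla Y)$. The function $r=\sigma_2Tz\in Z^1$ satisfies $|r|_1\lesssim\sigma_2\norm z_0$ and $\norm{T\lambda-r}_0\lesssim\nu_2|z|_1$. Hence $\norm{T\lambda}_Z\lesssim\norm z_{N_2}=\norm\lambda_{N_2^\ast}$.

For (c), put $\eta\coloneqq\nabla p+R^\ast\lambda$. Since $\nabla J\eta=\nabla p-\nabla\phi$, Lemma~\ref{lem:J} shows that
\[
\eta'\coloneqq R^\ast\lambda+\nabla\phi=\eta-\nabla J\eta\qquad\text{satisfies}\qquad\norm{\eta'}_{V^\ast}\lesssim\norm\eta_{V^\ast}.
\]
If $v\in H^1_0(\Phi(\omega_j))^d$, then $Rv=0$, and so $(\phi,\dv v)=-\dual{\eta'}v$. By Lemma~\ref{lem:local}, $\norm\psi_{Q(\omega_j)}\lesssim\norm\eta_{V^\ast}$. The map $\psi|_{\omega_j}\mapsto E_j(\psi|_{\omega_j}-\bar\psi_j)$ is bounded in the $L^2$ norm and, by Poincar\'e's inequality, in the $H^1$ seminorm. It is therefore bounded for the seminorms~\eqref{eq:Q}, and $\norm{\tilde\chi}_Q\lesssim\norm\eta_{V^\ast}$. Finally, by Lemma~\ref{lem:D},
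\[
R^\ast(\lambda+DT\lambda)=R^\ast\lambda+\nabla\phi-\nabla\tilde\chi=\eta'-\nabla\tilde\chi .
\]
Now (c) follows from Lemma~\ref{lem:J} and~\eqref{eq:Rstar}.
\end{proof}

\begin{theorem}\label{thm:split}
For all $(p,\lambda)\in\Sigma$,
\[
\norm{(p,\lambda)}_\Sigma^2\simeq\inf_{q\in Z^0}\bigl\{\norm{p-\tilde q}_Q^2+\norm{\lambda+Dq}_{N_1^\ast}^2+\norm q_Z^2\bigr\}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:J}, \eqref{eq:Rstar} and~\eqref{eq:chain} give $\norm{(p,0)}_\Sigma\simeq\norm p_Q$ and $\norm{(0,\lambda)}_\Sigma\simeq\norm\lambda_{N_1^\ast}$. Together with~\eqref{eq:G}, the identity
\[
(p,\lambda)=(p-\tilde q,0)+(0,\lambda+Dq)+Gq
\]
proves the inequality $\lesssim$. Conversely, take $q=T\lambda$. Lemma~\ref{lem:T} and~\eqref{eq:chain} bound $\norm q_Z$ and $\norm{\lambda+Dq}_{N_1^\ast}$ by $\norm{(p,\lambda)}_\Sigma$. The same identity then bounds $\norm{p-\tilde q}_Q$.
\end{proof}

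The Riesz map of a norm defined by such an infimum is a sum of Riesz maps. Let $N\coloneqq\sigma_1I+\nu(-\Delta^N_{\Os})$, where $\Delta^N$ is the Neumann Laplacian, and let $-\Delta_Z$ be the operator of $(\nabla\cdot,\nabla\cdot)$ on $Z^1$. By Theorems~\ref{thm:cont} and~\ref{thm:split}, a parameter-robust preconditioner for $\Acal$ is
\[
\mathcal B\coloneqq\diag\left(A_f^{-1},\ (A_s+N)^{-1},\
\begin{bmatrix}\nu I+\sigma_1(-\Delta^N_\Om)^{-1}&0\\0&N\end{bmatrix}
+G\bigl(\nu_2I+\sigma_2(-\Delta_Z)^{-1}\bigr)G^\ast\right).
\]

The same lemmas identify the pressure Schur complement of the generalized Stokes interface problem. The right-hand side below is the norm of the preconditioner proposed in~\cite{OPR06}. This result is not used later.

\begin{proposition}\label{prop:twophase}
Divide $\Om$ into two connected Lipschitz polytopes $\Om_\pm$. Let $\hat\nu=\nu_\pm$ and $\hat\sigma=\sigma_\pm$ on $\Om_\pm$, where $0<\nu_-\le\nu_+$ and $0<\sigma_-\le\sigma_+$. Then, with constants depending only on $\Om_\pm$,
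\[
\sup_{0\ne v\in V}\frac{(p,\dv v)^2}{\int_\Om\hat\sigma|v|^2+\hat\nu|\nabla v|^2}\simeq\inf_{r\in H^1(\Om)}\int_\Om\hat\nu^{-1}(p-r)^2+\hat\sigma^{-1}|\nabla r|^2\qquad\forall p\in L^2(\Om).
\]
\end{proposition}

\begin{proof}
Call the two sides $|p|_a^2$ and $|p|_b^2$. The bound $|p|_a\lesssim|p|_b$ follows as in Lemma~\ref{lem:J}. Let $\norm\cdot_{Q_\pm}$ be~\eqref{eq:Q} with weights $\nu_\pm,\sigma_\pm$. By Poincar\'e's inequality, replacing $\sigma_\pm$ by $\sigma_\pm+\nu_\pm$ gives an equivalent seminorm. So Lemmas~\ref{lem:J} and~\ref{lem:local} apply, with $\Phi$ the identity.

Let $E_-p$ be the mean of $p$ on $\Om_-$ plus the Stein extension of the mean-free part of $p|_{\Om_-}$. Then
\[
|E_-p|_b\le\norm{E_-p}_{Q_-}\lesssim\norm p_{Q_-(\Om_-)}\lesssim|p|_a .
\]
The remainder $q=p-E_-p$ thus satisfies $\norm q_{Q_+}\lesssim|q|_a\lesssim|p|_a$. The operator $I-E_-$ fixes $q$, is bounded in the $L^2$ norm and the $H^1$ seminorm, and its values vanish on $\Om_-$. Applying it to the splitting of $q$ in~\eqref{eq:Q} gives $|q|_b\lesssim\norm q_{Q_+}$.
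\end{proof}

\section{Finite element discretization and discrete preconditioner}\label{sec:discrete}

Let $\mathcal T_h$ and $\mathcal T_{s,h}$ be unrelated, shape regular and quasi-uniform meshes of $\Om$ and $\Os$, of sizes $h$ and $h_s$. The cells of $\mathcal T_h$ are simplices or boxes. The spaces $S_h=\Lambda_h$ consist of the continuous $\mathcal P^1$ or $\mathcal Q^1$ vector fields on $\mathcal T_{s,h}$.

The spaces $V_h\subset V$ and $Q_h\subset L^2(\Om)$ consist of piecewise polynomials of bounded degree on $\mathcal T_h$. We assume that $V_h$ contains the continuous $\mathcal P^1$ or $\mathcal Q^1$ fields that vanish on $\partial\Om$. We also fix a linear map $\pi_h\colon H^1(\Om)\to Q_h$ with
\begin{equation}\label{eq:pi}
\norm{q-\pi_hq}_0\lesssim h|q|_1,
\end{equation}
for example cell averaging or Cl\'ement interpolation. Discrete pressures are taken modulo constants. We write $|p|_{1,h}^2\coloneqq\sum_K|p|_{1,K}^2+h^{-1}\sum_F\norm{[p]}_{0,F}^2$, summing over cells and interior faces, and $(\cdot,\cdot)_{1,h}$ for the associated form.

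Two mesh-dependent weights appear throughout:
\[
\tau_h\coloneqq(\sigma_1+\nu h^{-2})^{-1}\ \le\ \tau\coloneqq(\sigma_1+\nu\ell^{-2})^{-1},\qquad \ell\coloneqq\max\{h,h_s\}.
\]
They enter through the elementary inequality
\begin{equation}\label{eq:min}
\min\{x,\ell y\}^2\le\tau(\sigma_1x^2+\nu y^2)\qquad\forall x,y\ge0,
\end{equation}
and through its analogue with $h$ and $\tau_h$. The coupling term may be replaced by any bilinear form $c_h$ such that
\begin{equation}\label{eq:ch}
|c_h(\mu,v)-(\mu,Rv)|\lesssim\norm\mu_0\min\{\norm v_0,\ell|v|_1\}\qquad\forall\mu\in\Lambda_h,\ v\in V_h .
\end{equation}
Lemma~\ref{lem:quad} verifies this for quadrature rules that do not require mesh intersections.

\begin{problem}\label{prob:discrete}
Let $\varsigma,\vartheta\in\{0,1\}$ and $\lambda^0\in\Lambda_h$. Find $(u_h,X_h,p_h,\lambda_h)\in V_h\times S_h\times Q_h\times\Lambda_h$ such that
\begin{align*}
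a_f(u_h,v)-(p_h,\dv v)+c_h(\lambda_h,v)&=\dual fv&&\forall v\in V_h,\\
a_s(X_h,Y)-(\lambda_h,Y)&=\dual gY&&\forall Y\in S_h,\\
-(r,\dv u_h)-\varsigma\tau_h(p_h,r)_{1,h}&=0&&\forall r\in Q_h,\\
c_h(\mu,u_h)-(\mu,X_h)-\vartheta\tau(\lambda_h-\lambda^0,\mu)&=0&&\forall\mu\in\Lambda_h .
\end{align*}
\end{problem}

We treat three settings.
\begin{enumerate}
\item[(S1)] \emph{Conforming scheme.} Here $\varsigma=\vartheta=0$, and $(V_h,Q_h)$ is the $\mathcal Q^2$--$\mathcal P^0$ pair.
\item[(S2)] \emph{Stabilized scheme.} Here $\varsigma=1$, $\vartheta=0$, and $(V_h,Q_h)$ is the continuous $\mathcal P^1$--$\mathcal P^1$ or $\mathcal Q^1$--$\mathcal Q^1$ pair. The stabilization is that of Brezzi and Pitk\"aranta~\cite{BP84}.
\item[(S3)] \emph{Relaxed scheme.} Here $\varsigma=0$, $\vartheta=1$, and $(V_h,Q_h)$ is any pair as above that satisfies the usual Stokes inf-sup condition uniformly in $h$.
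\end{enumerate}
In (S1) and (S2) we assume $c_h(\mu,v)=(\mu,Rv)$ and $c_1\le h/h_s\le c_0$. The constant $c_0\le1$ depends only on $L$ and the mesh regularity, and it is fixed in Lemma~\ref{lem:infsup}. The number $c_1>0$ is arbitrary, and our constants depend on it.

In (S3) the mesh ratio is unrestricted, and $c_h$ need only satisfy~\eqref{eq:ch}. This setting includes the Taylor--Hood, MINI, $\mathcal P^1$-iso-$\mathcal P^2/\mathcal P^1$ and $\mathcal Q^2$--$\mathcal P^1$ elements. The datum $\lambda^0$ is the multiplier of the previous time step; see Section~\ref{sec:relax}.

\medskip
We next define the discrete norms. On $S_h$ and $Q_h$ we set
\begin{align*}
\norm Y_\tau^2&\coloneqq\min_{Y_1\in S_h}\bigl\{\norm{Y_1}_{N_1}^2+\tau^{-1}\norm{Y-Y_1}_0^2\bigr\},\qquad
\norm Y_{S_h}^2\coloneqq a_s(Y,Y)+\norm Y_\tau^2,\\
\norm p_{Q_h}^2&\coloneqq\min_{r\in Q_h}\bigl\{\nu^{-1}\norm{p-r}_0^2+\sigma_1^{-1}|r|_{1,h}^2\bigr\}.
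\end{align*}
Let $Z_h\subset Z^1$ consist of the functions that are $\mathcal P^1$ or $\mathcal Q^1$ on $\mathcal T_{s,h}$, with the norm
\[
\norm q_{Z_h}^2\coloneqq\tau|q|_1^2+\min_{r\in Z_h}\bigl\{\nu_2^{-1}\norm{q-r}_0^2+\sigma_2^{-1}|r|_1^2\bigr\}.
\]
The minimizations in $\norm\cdot_\tau$ and $\norm\cdot_{Z_h}$ decouple in an eigenbasis of the discrete Laplacian. Each coefficient is divided into two parts of the same sign. Hence the optimal splitting $x=x_1+x_2$ satisfies
\begin{equation}\label{eq:opt}
\norm{x_i}_0\le\norm x_0,\qquad|x_i|_1\le|x|_1,\qquad i=1,2 .
\end{equation}
Since $\tau^{-1}\ge\sigma_1$, we also have
\begin{equation}\label{eq:chain-h}
\sigma_2\norm Y_0^2\lesssim\norm Y_{S_h}^2\lesssim\norm Y_{N_2}^2 .
\end{equation}
By quasi-uniformity, the $L^2$ projection $P_h$ onto $S_h$ is stable in the $H^1$ seminorm, and hence in $\norm\cdot_{N_i}$. The norm dual to $\norm\cdot_\tau$ therefore satisfies
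\begin{equation}\label{eq:Lh}
\norm\mu_{\Lambda_h}^2\coloneqq\sup_{Y\in S_h}\frac{(\mu,Y)^2}{\norm Y_\tau^2}
=\sup_{Y\in S_h}\frac{(\mu,Y)^2}{\norm Y_{N_1}^2}+\tau\norm\mu_0^2\simeq\norm\mu_{N_1^\ast}^2+\tau\norm\mu_0^2 .
\end{equation}
Finally, on $W_h\coloneqq V_h\times S_h$ and $\Sigma_h\coloneqq Q_h\times\Lambda_h$ we use $\norm{(v,Y)}_{W_h}^2\coloneqq\norm v_V^2+\norm Y_{S_h}^2$ and
\begin{equation}\label{eq:Sh}
\norm{(p,\lambda)}_{\Sigma_h}^2\coloneqq
\sup_{v\in V_h}\frac{\bigl(c_h(\lambda,v)-(p,\dv v)\bigr)^2}{\norm v_V^2}
+\sup_{Y\in S_h}\frac{(\lambda,Y)^2}{\norm Y_{S_h}^2}+\tau_h|p|_{1,h}^2+\tau\norm\lambda_0^2 .
\end{equation}

We use the following standard approximation properties. Comparing $\pi_hq$ with the cell means of $q$ and applying an inverse inequality gives $|\pi_hq|_{1,h}\lesssim|q|_1$. For $p\in Q_h$, averaging the cell means at the vertices gives $p^c\in H^1(\Om)$ with
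\begin{equation}\label{eq:pc}
h^{-1}\norm{p-p^c}_0+|p^c|_1\lesssim|p|_{1,h}.
\end{equation}
The inverse inequality and~\eqref{eq:min} give
\begin{equation}\label{eq:inv}
h|v|_1\lesssim\tau_h^{1/2}\norm v_V\lesssim\norm v_0\qquad\forall v\in V_h .
\end{equation}

Let $\Pi_h\mu\coloneqq\sum_z\theta_z\int\mu\theta_z/\int\theta_z$ be the lumped projection onto $S_h$, where $\theta_z$ are the hat functions of $\mathcal T_{s,h}$. It is self-adjoint in $L^2$, stable in the $L^2$ norm and the $H^1$ seminorm, and satisfies $\norm{Y-\Pi_hY}_0\lesssim h_s|Y|_1$. By~\eqref{eq:min},
\begin{equation}\label{eq:Pi}
\norm{Y-\Pi_hY}_0\lesssim\tau^{1/2}\norm Y_{N_1}\quad(Y\in S),\qquad
\norm{Y-\Pi_hY}_0\lesssim\tau^{1/2}\norm Y_\tau\quad(Y\in S_h).
\end{equation}
The discrete counterpart of $G$ is
\[
G_h\colon Z_h\to\Sigma_h,\qquad G_hq\coloneqq(\pi_h\tilde q,\,-\Pi_hDq).
\]

\begin{lemma}\label{lem:blocks}
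For all $(p,\lambda)\in\Sigma_h$,
\[
\norm{\nabla p^c+R^\ast\lambda}_{V^\ast}\lesssim\norm{(p,\lambda)}_{\Sigma_h},\qquad
\norm{(p,0)}_{\Sigma_h}\simeq\norm p_{Q_h},\qquad
\norm{(0,\lambda)}_{\Sigma_h}\lesssim\norm\lambda_{\Lambda_h}.
\]
\end{lemma}

\begin{proof}
The first bound uses Verf\"urth's argument~\cite{Ver84}. Let $v\in V$, and let $v_h$ be its $L^2$ projection onto $V_h$. Then $\norm{v_h}_V\lesssim\norm v_V$ and $\norm{v-v_h}_0\lesssim\tau_h^{1/2}\norm v_V$. We write
\begin{align*}
\dual{\nabla p^c+R^\ast\lambda}v={}&(\nabla p^c,v-v_h)+(\lambda,R(v-v_h))+(p-p^c,\dv v_h)\\
&+\bigl[(\lambda,Rv_h)-c_h(\lambda,v_h)\bigr]+\bigl[c_h(\lambda,v_h)-(p,\dv v_h)\bigr].
\end{align*}
By \eqref{eq:pc}, \eqref{eq:inv} and~\eqref{eq:ch}, the first four terms are $\lesssim(\tau_h^{1/2}|p|_{1,h}+\tau^{1/2}\norm\lambda_0)\norm v_V$. The last term is controlled by the first supremum in~\eqref{eq:Sh}.

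Since $\tau_h\le h^2/\nu$, an inverse inequality gives $\norm{(p,0)}_{\Sigma_h}\lesssim\nu^{-1/2}\norm p_0$. By~\eqref{eq:pc} and~\eqref{eq:inv}, $|(p,\dv v)|\lesssim|p|_{1,h}\norm v_0$ on $V_h$, so also $\norm{(p,0)}_{\Sigma_h}\lesssim\sigma_1^{-1/2}|p|_{1,h}$. Applying these bounds to $p-r$ and $r$ yields $\norm{(p,0)}_{\Sigma_h}\lesssim\norm p_{Q_h}$.

Conversely, let $p_1$ be the $L^2$ projection of $p^c$ onto $Q_h$. This projection satisfies~\eqref{eq:pi}, so it is bounded from $|\cdot|_1$ to $|\cdot|_{1,h}$ as well as in $L^2$. By Lemma~\ref{lem:J} and the first bound, $\norm{p_1}_{Q_h}\lesssim\norm{p^c}_Q\lesssim\norm{(p,0)}_{\Sigma_h}$. Moreover, $\norm{p-p_1}_0\le\norm{p-p^c}_0$, and so
\[
\norm{p-p_1}_{Q_h}^2\lesssim\min\{\nu^{-1},\sigma_1^{-1}h^{-2}\}\norm{p-p^c}_0^2\lesssim\tau_h|p|_{1,h}^2 .
\]

Finally, \eqref{eq:ch}, \eqref{eq:min} and~\eqref{eq:Lh} give
\begin{equation}\label{eq:ch-bound}
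|c_h(\lambda,v)|\lesssim\norm\lambda_{\Lambda_h}\norm v_V .
\end{equation}
Together with $\norm Y_\tau\le\norm Y_{S_h}$, this proves the third bound.
\end{proof}

\begin{lemma}\label{lem:Gh}
For all $q\in Z_h$, $\norm{G_hq}_{\Sigma_h}\lesssim\norm q_{Z_h}$.
\end{lemma}

\begin{proof}
Let $\mu\coloneqq\Pi_hDq$. Since $\norm\mu_0+|\pi_h\tilde q|_{1,h}\lesssim|q|_1$, the last two terms of~\eqref{eq:Sh} are $\lesssim\tau|q|_1^2$. For $v\in V_h$, the identity $(Dq,Rv)+(\tilde q,\dv v)=0$ gives
\[
-c_h(\mu,v)-(\pi_h\tilde q,\dv v)=\bigl[(\mu,Rv)-c_h(\mu,v)\bigr]+(Dq,Rv-\Pi_hRv)+(\tilde q-\pi_h\tilde q,\dv v).
\]
By \eqref{eq:ch}, \eqref{eq:Pi}, \eqref{eq:pi} and~\eqref{eq:inv}, each term is $\lesssim\tau^{1/2}|q|_1\norm v_V$.

It remains to bound $(\mu,Y)$ for $Y\in S_h$. By~\eqref{eq:Pi}, it differs from $(Dq,Y)$ by $\lesssim\tau^{1/2}|q|_1\norm Y_\tau$. Let $r$ be the minimizer in $\norm q_{Z_h}$, and let $s\coloneqq q-r$. By~\eqref{eq:chain-h},
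\[
|(Dr,Y)|\lesssim\sigma_2^{-1/2}|r|_1\norm Y_{S_h}.
\]
If $\gamma\ge\nu$, Lemma~\ref{lem:D} gives $|(Ds,Y)|\lesssim\nu_2^{-1/2}\norm s_0\norm Y_{S_h}$. If $\gamma<\nu$, let $Y=Y_1+Y_2$ be the optimal splitting for $\norm Y_\tau$. Then Lemma~\ref{lem:D} and~\eqref{eq:opt} give
\[
|(Ds,Y)|\lesssim\norm s_0|Y_1|_1+|s|_1\norm{Y_2}_0\lesssim\bigl(\nu_2^{-1/2}\norm s_0+\tau^{1/2}|q|_1\bigr)\norm Y_\tau .\qedhere
\]
\end{proof}

The next theorem requires neither an inf-sup condition nor a condition on the mesh ratio.

\begin{theorem}\label{thm:split-h}
For all $(p,\lambda)\in\Sigma_h$,
\[
\norm{(p,\lambda)}_{\Sigma_h}^2\simeq\min_{q\in Z_h}\bigl\{\norm{p-\pi_h\tilde q}_{Q_h}^2+\norm{\lambda+\Pi_hDq}_{\Lambda_h}^2+\norm q_{Z_h}^2\bigr\}.
\]
\end{theorem}

\begin{proof}
The inequality $\lesssim$ follows from Lemmas~\ref{lem:blocks} and~\ref{lem:Gh} and the identity
\begin{equation}\label{eq:three}
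(p,\lambda)=(p-\pi_h\tilde q,0)+(0,\lambda+\Pi_hDq)+G_hq .
\end{equation}

For the converse, let $I_h\colon Z^0\to Z_h$ be the Cl\'ement operator that takes patch averages at the interior vertices of $\mathcal T_{s,h}$ and keeps the constant value on each $\overline{\omega_j}$. It is bounded in $L^2(\Om)$, and $h_s^{-1}\norm{t-I_ht}_0+|I_ht|_1\lesssim|t|_1$ for $t\in Z^1$. Put
\[
\mathcal N\coloneqq\norm{(p,\lambda)}_{\Sigma_h},\qquad t\coloneqq T\lambda,\qquad q\coloneqq I_ht .
\]
By Lemma~\ref{lem:T}(a),
\begin{equation}\label{eq:grad-q}
\tau^{1/2}(|t|_1+|q|_1)\lesssim\tau^{1/2}\norm\lambda_0\le\mathcal N .
\end{equation}
For $Y\in S$, \eqref{eq:chain-h} gives $(\lambda,Y)=(\lambda,P_hY)\le\mathcal N\norm{P_hY}_{S_h}\lesssim\mathcal N\norm Y_{N_2}$. By Lemma~\ref{lem:T}(b), $\norm t_Z\lesssim\mathcal N$. The stability of $I_h$ and~\eqref{eq:grad-q} then yield $\norm q_{Z_h}\lesssim\mathcal N$.

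Next we write
\[
\lambda+\Pi_hDq=(\lambda+Dt)-D(t-q)-(I-\Pi_h)Dq
\]
and bound each term in $\norm\cdot_{N_1^\ast}$. The first is $\lesssim\mathcal N$, by Lemma~\ref{lem:T}(c) with the pressure $p^c$ and Lemma~\ref{lem:blocks}. For the second, Lemma~\ref{lem:D} and~\eqref{eq:min} give
\[
|(D(t-q),Y)|\lesssim|t|_1\min\{\norm Y_0,h_s|Y|_1\}\le\tau^{1/2}|t|_1\norm Y_{N_1}.
\]
The third is $\lesssim\tau^{1/2}|q|_1$, by~\eqref{eq:Pi} and the self-adjointness of $\Pi_h$. In addition, $\norm{\lambda+\Pi_hDq}_0\lesssim\norm\lambda_0$. So~\eqref{eq:grad-q} and~\eqref{eq:Lh} give $\norm{\lambda+\Pi_hDq}_{\Lambda_h}\lesssim\mathcal N$.

The last two terms of~\eqref{eq:three} are now $\lesssim\mathcal N$ in $\Sigma_h$, and hence so is the first. By Lemma~\ref{lem:blocks}, $\norm{p-\pi_h\tilde q}_{Q_h}\lesssim\mathcal N$.
\end{proof}

The distinction between the three settings matters only in the next lemma. It shows that each scheme controls the last two terms of~\eqref{eq:Sh}.

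\begin{lemma}\label{lem:infsup}
Let $\mathcal F^2$ be the first supremum in~\eqref{eq:Sh}. In each of the settings \textup{(S1)--(S3)},
\[
\tau_h|p|_{1,h}^2+\tau\norm\lambda_0^2\lesssim\mathcal F^2+\varsigma\tau_h|p|_{1,h}^2+\vartheta\tau\norm\lambda_0^2\qquad\forall(p,\lambda)\in\Sigma_h .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:inv},
\begin{equation}\label{eq:F}
|c_h(\lambda,v)-(p,\dv v)|\lesssim\tau_h^{-1/2}\mathcal F\norm v_0\qquad\forall v\in V_h .
\end{equation}
In (S1) and (S3) the Stokes pair is inf-sup stable. Since $|c_h(\lambda,v)|\lesssim\norm\lambda_0\norm v_0$, Lemma~\ref{lem:weak} and~\eqref{eq:F} give
\begin{equation}\label{eq:p-by-l}
\tau_h|p|_{1,h}^2\lesssim\mathcal F^2+\tau_h\norm\lambda_0^2 .
\end{equation}
This settles (S3).

Now consider (S1) and (S2). For $K\in\mathcal T_{s,h}$, let $\lambda_K$ be a value of $\lambda$ on $K$ of maximal length. Since $|\nabla\lambda|\lesssim h_s^{-1}|\lambda_K|$ on $K$, there is a ball in $K$ of radius $ch_s$ on which $\lambda\cdot\lambda_K\ge\frac12|\lambda_K|^2$. Here $c\in(0,1]$ depends only on the mesh regularity. The image of this ball under $\Phi$ contains a ball $B_K$ of radius $ch_s/L$, and the $B_K$ are disjoint. Set $c_0\coloneqq c/(4L)$.

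Let $\beta_K$ be the sum of all cell bubbles of height one (in (S1)) or all hat functions (in (S2)) of $\mathcal T_h$ that are supported in $B_K$. Since $h\le c_0h_s$, we have $0\le\beta_K\le1$ and $\int\beta_K\gtrsim h_s^d$. Thus $v\coloneqq\sum_K\lambda_K\beta_K\in V_h$ satisfies
\[
(\lambda,Rv)\gtrsim\norm\lambda_0^2,\qquad\norm v_0\lesssim\norm\lambda_0 .
\]
In (S1) we have $(p,\dv v)=0$, and in (S2) we have $|(p,\dv v)|\le|p|_{1,h}\norm v_0$. So~\eqref{eq:F} gives $\tau_h\norm\lambda_0^2\lesssim\mathcal F^2+\varsigma\tau_h|p|_{1,h}^2$. We conclude using $\tau\le c_1^{-2}\tau_h$ and, in (S1), \eqref{eq:p-by-l}.
\end{proof}

\begin{theorem}\label{thm:disc}
In each of the settings \textup{(S1)--(S3)}, the operator $\Acal_h$ of Problem~\ref{prob:discrete} is an isomorphism from $W_h\times\Sigma_h$ onto its dual, and $\norm{\Acal_h}+\norm{\Acal_h^{-1}}\lesssim1$.
\end{theorem}

\begin{proof}
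We apply Lemma~\ref{lem:abstract} to the form $a$ and, for $w=(v,Y)$ and $\xi=(p,\lambda)$,
\[
b_h(w,\xi)\coloneqq c_h(\lambda,v)-(p,\dv v)-(\lambda,Y),\qquad j(\xi,\xi)\coloneqq\varsigma\tau_h|p|_{1,h}^2+\vartheta\tau\norm\lambda_0^2 .
\]
All three forms are bounded. The two suprema in~\eqref{eq:Sh} add up to $\norm{b_h(\cdot,\xi)}_{W_h^\ast}^2$, so Lemma~\ref{lem:infsup} gives the second condition in~\eqref{eq:abstract}. For the first, \eqref{eq:ch-bound} and Lemma~\ref{lem:blocks} give, for all $\mu\in\Lambda_h$,
\[
(\mu,Y)=c_h(\mu,v)-b_h(w,(0,\mu))\lesssim\norm\mu_{\Lambda_h}\bigl(\norm v_V+\norm{b_h(w,\cdot)}_{\Sigma_h^\ast}\bigr).
\]
By duality, $\norm Y_\tau\lesssim\norm v_V+\norm{b_h(w,\cdot)}_{\Sigma_h^\ast}$. Since $\norm w_{W_h}^2\simeq a(w,w)+\norm Y_\tau^2$, the first condition follows.
\end{proof}

\subsection{Discrete linear system and realization of the preconditioner}
Let $\mat A_f$, $\mat A_s$, $\mat B$ and $\mat C$ be the matrices of $a_f$, $a_s$, $-(r,\dv v)$ and $c_h$. Let $(\mat M,\mat K)$, $(\mat M_p,\mat K_p)$ and $(\mat M_z,\mat K_z)$ be the mass and stiffness matrices of $S_h$, $Q_h$ and $Z_h$. Here $\mat K_p$ represents $(\cdot,\cdot)_{1,h}$, and $\mat M_z$ includes the integrals over the cavities. The matrix of Problem~\ref{prob:discrete} is
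\[
\bbA\coloneqq\begin{bmatrix}
\mat A_f&0&\mat B^\top&\mat C^\top\\
0&\mat A_s&0&-\mat M\\
\mat B&0&-\varsigma\tau_h\mat K_p&0\\
\mat C&-\mat M&0&-\vartheta\tau\mat M
\end{bmatrix}.
\]
Let $\mat G$ be the matrix of $G_h$, and let $\mat N\coloneqq\sigma_1\mat M+\nu\mat K$. Our preconditioner is
\begin{equation}\label{eq:B}
\bbB\coloneqq\diag\left(\mat A_f^{-1},\ \mat S,\ \begin{bmatrix}\mat P&0\\0&\mat L\end{bmatrix}+\mat G\mat Z\mat G^\top\right),
\end{equation}
where
\begin{gather*}
\mat S\coloneqq(\mat A_s+\mat N)^{-1}+(\mat A_s+\tau^{-1}\mat M)^{-1},\qquad
\mat P\coloneqq\nu\mat M_p^{-1}+\sigma_1\mat K_p^{-1},\qquad
\mat L\coloneqq\mat M^{-1}\mat N(\mat M+\tau\mat N)^{-1},\\
\mat Z\coloneqq\frac1{1+\tau\sigma_2}\Bigl(\sigma_2\mat K_z^{-1}+\nu_2\bigl(\tau\nu_2\mat K_z+(1+\tau\sigma_2)\mat M_z\bigr)^{-1}\Bigr).
\end{gather*}
The block $\mat P$ maps residuals that annihilate the constants to pressures modulo constants.

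\begin{theorem}\label{thm:main}
In each of the settings \textup{(S1)--(S3)}, the matrix $\bbB$ is symmetric positive definite, and the spectrum of $\bbB\bbA$ is contained in $[-C,-C^{-1}]\cup[C^{-1},C]$. The constant $C$ is independent of $\nu>0$, of $\sigma,\delta,\gamma\ge0$, and of $h$ and $h_s$. It depends on $\Phi$ only through $L$. In \textup{(S3)} it is also independent of $h/h_s$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:disc}, it suffices to show that the quadratic form of $\bbB^{-1}$ is equivalent to the squared norm of $W_h\times\Sigma_h$. For the first block this is $a_f(v,v)\simeq\norm v_V^2$. For the others we use the additive Schwarz identity
\begin{equation}\label{eq:schwarz}
\mathbf x^\top\Bigl(\sum_i\mat R_i\mat H_i^{-1}\mat R_i^\top\Bigr)^{-1}\mathbf x
=\min\Bigl\{\sum_i\mathbf x_i^\top\mat H_i\mathbf x_i:\ \sum_i\mat R_i\mathbf x_i=\mathbf x\Bigr\}.
\end{equation}
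It holds for symmetric positive definite $\mat H_i$ whenever the ranges of the $\mat R_i$ span the whole space.

By~\eqref{eq:schwarz}, the form of $\mat S^{-1}$ is
\[
\min_{Y=Y_1+Y_2}\bigl\{a_s(Y_1,Y_1)+\norm{Y_1}_{N_1}^2+a_s(Y_2,Y_2)+\tau^{-1}\norm{Y_2}_0^2\bigr\}\ \ge\ \tfrac12\norm Y_{S_h}^2 .
\]
We need the reverse bound. If $\gamma\ge\nu$, take $Y_2=0$; then~\eqref{eq:garding} and~\eqref{eq:chain-h} give $\norm Y_{N_1}\lesssim\norm Y_{S_h}$. If $\gamma<\nu$, take the optimal splitting for $\norm Y_\tau$; then \eqref{eq:opt}, \eqref{eq:garding} and~\eqref{eq:chain-h} give
\[
a_s(Y_i,Y_i)\lesssim\delta\norm Y_0^2+\gamma|Y|_1^2\lesssim\norm Y_{S_h}^2 .
\]

Again by~\eqref{eq:schwarz}, the form of $\mat P^{-1}$ is $\norm\cdot_{Q_h}^2$. By~\eqref{eq:Lh}, the form of $\mat L^{-1}=\mat M\mat N^{-1}\mat M+\tau\mat M$ is $\norm\cdot_{\Lambda_h}^2$. In an $\mat M_z$-orthonormal basis of solutions of $\mat K_z\mathbf q=\alpha\mat M_z\mathbf q$, the form $\norm\cdot_{Z_h}^2$ is diagonal with entries $\tau\alpha+\alpha/(\nu_2\alpha+\sigma_2)$. Partial fractions give
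\[
\Bigl(\tau\alpha+\frac{\alpha}{\nu_2\alpha+\sigma_2}\Bigr)^{-1}
=\frac1{1+\tau\sigma_2}\Bigl(\frac{\sigma_2}\alpha+\frac{\nu_2}{\tau\nu_2\alpha+1+\tau\sigma_2}\Bigr),
\]
so $\norm\cdot_{Z_h}^2$ is the form of $\mat Z^{-1}$. By~\eqref{eq:schwarz}, the inverse of the last block of~\eqref{eq:B} therefore has as its form the minimum in Theorem~\ref{thm:split-h}. That minimum is equivalent to $\norm\cdot_{\Sigma_h}^2$.
\end{proof}

The block $\mat L$ is a product, so its factors cannot be replaced by arbitrary spectrally equivalent ones. We use mass lumping instead, following the idea of~\cite{SvV22}. Suppose that $\mathcal T_{s,h}$ arises by uniform refinement of a fixed mesh. Let $\Pi_\ell$ be the lumped projection on a level of size $\simeq\ell$, and let $\mat D$ be the lumped version of $\mat M$.

\begin{lemma}\label{lem:L}
Let $\widetilde{\mat N}$ be the matrix of $\norm{\Pi_\ell Y}_{N_1}^2+\tau^{-1}\norm{Y-\Pi_\ell Y}_0^2$ on $S_h$. Then $\mat L\simeq\mat D^{-1}\widetilde{\mat N}\mat D^{-1}$. If $h\lesssim h_s$, then also $\mat L\simeq\mat D^{-1}\mat N\mat D^{-1}$.
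\end{lemma}

\begin{proof}
The form of $\widetilde{\mat N}$ dominates $\norm Y_\tau^2$ by definition. It is $\lesssim\norm Y_{N_1}^2$ by the stability of $\Pi_\ell$ and~\eqref{eq:min}. It is $\lesssim\tau^{-1}\norm Y_0^2$ by the inverse inequality at scale $\ell$. Hence it is equivalent to $\norm Y_\tau^2$. If $h\lesssim h_s$, the inverse inequality on $S_h$ gives $\norm Y_{N_1}\simeq\norm Y_\tau$.

For a residual $\mat M\mathbf y$, where $\mathbf y$ represents $Y\in S_h$, the form of $\mat L$ equals $\norm Y_\tau^2$, and $\mat D^{-1}\mat M\mathbf y$ represents $\Pi_hY$. It remains to show that $\norm{\Pi_hY}_\tau\simeq\norm Y_\tau$. Put $Y'\coloneqq Y-\Pi_hY$. By~\eqref{eq:Pi}, $\norm{Y'}_\tau\le\tau^{-1/2}\norm{Y'}_0\lesssim\norm Y_\tau$. Since $\mat D\simeq\mat M$, we also have
\[
\norm{Y'}_0\lesssim\norm{\Pi_hY'}_0=\norm{(I-\Pi_h)\Pi_hY}_0\lesssim\tau^{1/2}\norm{\Pi_hY}_\tau .
\]
The triangle inequality gives both directions.
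\end{proof}

For $e=(\nabla\cdot,\nabla\cdot)$, every remaining matrix to be inverted in~\eqref{eq:B} is spectrally equivalent to a nonnegative combination of a mass and a stiffness matrix. None of these matrices depends on $\Phi$, so only $\mat C$ and $\mat G$ change as the solid moves.

On uniformly refined meshes, such combinations have multilevel preconditioners of linear cost that are uniform in the two weights~\cite{BPV00,MW}. Discontinuous or higher-order spaces are reduced to this case by an auxiliary space step~\cite{Xu96}. The space $Z_h$ is the sum of the Dirichlet space on $\Os$ and the span of $m$ fixed coarse functions. This splitting is stable in $L^2(\Om)$ and in $H^1(\Om)$, because both norms control the values in the cavities.

\begin{corollary}\label{cor:cost}
In the setting of Theorem~\ref{thm:main}, replace $\mat L$ as in Lemma~\ref{lem:L}, and replace the other inverses by spectrally equivalent symmetric operators of linear cost. Assume that $\bbA$, $\mat G$ and $\mat G^\top$ are applied at linear cost, as is the case for local bases and local $\pi_h$ and $c_h$. Then MinRes reduces the error in $W_h\times\Sigma_h$ by a factor $\epsilon\le1/2$ in $O(n\log\epsilon^{-1})$ operations, where $n$ is the number of unknowns. The constant is uniform in the sense of Theorem~\ref{thm:main}.
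\end{corollary}

\begin{proof}
The matrix $\bbB$ is a sum of positive semidefinite terms, and each is replaced by an equivalent one. So Theorem~\ref{thm:main} persists, and MinRes converges at a uniform linear rate~\cite{MW}. Each iteration costs $O(n)$ operations.
\end{proof}

\subsection{Effect of the relaxation}\label{sec:relax}
The term $\tau(\lambda_h-\lambda^0,\mu)$ in (S3) amounts to one augmented Lagrangian update per time step, as in~\cite{KEH15}. The following estimate, a standard spectral argument, compares (S3) with the usual scheme.

The usual scheme is Problem~\ref{prob:discrete} with the same spaces and $\varsigma=\vartheta=0$. It has a solution $(w^\star,p^\star,\lambda^\star)$, because its constraints are homogeneous and $a$ is positive definite on their kernel. The velocities $w^\star=(u^\star,X^\star)$ are unique.

\begin{proposition}\label{prop:relax}
For $k\ge1$, let $(w^k,p^k,\lambda^k)$ solve \textup{(S3)} with datum $\lambda^{k-1}$. Then
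\[
a(w^k-w^\star,w^k-w^\star)\le\frac\tau{4k}\norm{\lambda^\star-\lambda^0}_0^2,\qquad\text{where }\ \tau\le\min\{\ell^2/\nu,\ \Delta t/\rho_f\}.
\]
\end{proposition}

\begin{proof}
The triple $(w^\star,p^\star,\lambda^\star)$ solves (S3) with datum $\lambda^\star$. By linearity we may assume that it vanishes and that $f=g=0$. Then $\lambda^k=U\lambda^{k-1}$, where $U$ is self-adjoint in $L^2(\Os)^d$ because $\bbA$ is symmetric. Testing with the solution gives
\[
a(w^k,w^k)=\tau(\lambda^{k-1}-\lambda^k,\lambda^k)=\tau\bigl((I-U)U^{2k-1}\lambda^0,\lambda^0\bigr).
\]
The case $k=1$ shows that the eigenvalues of $U$ lie in $[0,1]$. On this interval, $(1-x)x^{2k-1}\le1/(4k)$.
\end{proof}

For $\rho_f>0$, a single solve thus gives $\norm{u_h-u^\star}_0\le\frac{\Delta t}{2\rho_f}\norm{\lambda^\star-\lambda^0}_0$. If the multiplier changes by $O(\Delta t)$ over the step, this is $O(\Delta t^2)$, the order of the local error of backward Euler. Repeating the solve recovers the usual scheme at a rate that involves no inf-sup constant.

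The relaxation also preserves the unconditional stability proved in~\cite{BCG15}. Let $e=(\nabla\cdot,\nabla\cdot)$, and consider the step from time level $i$ to $i+1$ without convection or external forces. Then $f=\sigma u_i$, $\dual gY=\delta(X_i,Y)-\kappa(\nabla\Phi_i,\nabla Y)_{\Os}$ and $\lambda^0=\lambda_i$, and $\Phi_{i+1}=\Phi_i+\Delta t\,X_{i+1}$ on $\Os$. Test with the solution and use $2(x-y,x)\ge\norm x^2-\norm y^2$. It follows that, for every $\Delta t$, the energy
\[
\rho_f\norm{u_i}_0^2+(\rho_s-\rho_f)\norm{X_i}_0^2+\kappa|\Phi_i|_{1,\Os}^2+\tau\Delta t\norm{\lambda_i}_0^2
\]
does not increase with $i$.

\section{Conclusions}\label{sec:conclusions}

The monolithic FD-DLM system for fluid--structure interaction can be preconditioned uniformly in the physical and discretization parameters by second-order elliptic solves on fixed meshes. The ingredient that the scalar theory lacks is an auxiliary solid pressure, which couples the fluid pressure to the multiplier.

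For higher-order pressure spaces, our condition number bound concerns the relaxed matrix. For the unrelaxed matrix with such spaces we have only the sublinear rate of Proposition~\ref{prop:relax}, and a uniform bound remains open. The analysis does not cover solids lighter than the fluid, thin structures, contact, or locally refined meshes. We report no computations, so the practical size of the constants has still to be measured.

\appendix
\section{Auxiliary results}\label{sec:appendix}

The first lemma is part of Zulehner's characterization of stable saddle point problems~\cite{Zul11}.

\begin{lemma}\label{lem:abstract}
Let $W$ and $\Sigma$ be finite-dimensional Hilbert spaces. Let $a$ on $W$ and $j$ on $\Sigma$ be bounded, symmetric, positive semidefinite forms, and let $b$ be bounded on $W\times\Sigma$. Suppose that, for all $w$ and $\xi$,
\begin{equation}\label{eq:abstract}
\norm w_W^2\lesssim a(w,w)+\norm{b(w,\cdot)}_{\Sigma^\ast}^2,\qquad
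\norm\xi_\Sigma^2\lesssim j(\xi,\xi)+\norm{b(\cdot,\xi)}_{W^\ast}^2 .
\end{equation}
Then $F_1\coloneqq a(w,\cdot)+b(\cdot,\xi)$ and $F_2\coloneqq b(w,\cdot)-j(\xi,\cdot)$ satisfy $\norm{(w,\xi)}\simeq\norm{(F_1,F_2)}_\ast$.
\end{lemma}

\begin{proof}
Let $x=\norm{(w,\xi)}$ and $y=\norm{(F_1,F_2)}_\ast$. Boundedness gives $y\lesssim x$. Moreover,
\[
\mathcal E\coloneqq a(w,w)+j(\xi,\xi)=F_1(w)-F_2(\xi)\le xy .
\]
By the Cauchy--Schwarz inequality, $\norm{a(w,\cdot)}_{W^\ast}^2+\norm{j(\xi,\cdot)}_{\Sigma^\ast}^2\lesssim\mathcal E$. So~\eqref{eq:abstract} gives $x^2\lesssim\mathcal E+y^2\le xy+y^2$, and hence $x\lesssim y$.
\end{proof}

\begin{lemma}\label{lem:weak}
If $(V_h,Q_h)$ satisfies the usual Stokes inf-sup condition, then
\[
|p|_{1,h}\lesssim\sup_{0\ne v\in V_h}\frac{(p,\dv v)}{\norm v_0}\qquad\forall p\in Q_h .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:patch} to $\phi=p$ on $\mathcal T_h$, with the identity in place of $\Phi$. Inverse inequalities for $p-c_z$ on each patch give $h|p|_{1,h}\lesssim\osc$. Let $v$ be the field from that lemma, and let $(v_h,s_h)\in V_h\times Q_h$ be its Stokes projection, with $s_h$ of zero mean. Thus $y\coloneqq v-v_h$ satisfies
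\[
(\nabla y,\nabla z_h)=(s_h,\dv z_h),\qquad(r,\dv y)=0\qquad\forall(z_h,r)\in V_h\times Q_h ,
\]
and $|y|_1+\norm{s_h}_0\lesssim|v|_1$.

Let $z\in V$ and $t$ solve $-\Delta z+\nabla t=y$, $\dv z=0$. On a convex polygon or polyhedron, $\norm z_2+|t|_1\lesssim\norm y_0$~\cite{KO76,Dauge89}. With $z_h$ the nodal interpolant of $z$,
\[
\norm y_0^2=(\nabla(z-z_h),\nabla y)+(s_h,\dv(z_h-z))-(t-\pi_ht,\dv y)\lesssim h\norm y_0|v|_1 .
\]
Therefore $\norm{v_h}_0\lesssim h\osc$, while $(p,\dv v_h)=(p,\dv v)=\osc^2$.
\end{proof}

\begin{lemma}\label{lem:quad}
Divide the cells of $\mathcal T_{s,h}$ into subcells $K'$ of diameter $\lesssim h$; no division is needed if $h_s\lesssim h$. On each $K'$, use a quadrature rule with positive weights that integrates the functions of $\Lambda_h$ exactly. Then the resulting approximation $c_h$ of $(\mu,Rv)$ satisfies~\eqref{eq:ch}.
\end{lemma}

\begin{proof}
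Let $m_{K'}$ be the supremum of $|\nabla v|$ over the cells of $\mathcal T_h$ that meet the convex hull of $\Phi(K')$. Subtracting a constant from $v$ shows that the error on $K'$ is $\lesssim h\,|K'|\,m_{K'}\norm\mu_{L^\infty(K')}$. Assign to $K'$ a background cell in which $m_{K'}$ is attained. The subcells assigned to one background cell have total measure $\lesssim h^d$. Equivalence of norms on polynomials therefore gives
\[
\sum_{K'}|K'|\,m_{K'}^2\lesssim|v|_1^2,\qquad\sum_{K'}|K'|\,\norm\mu_{L^\infty(K')}^2\lesssim\norm\mu_0^2 .
\]
The total error is thus $\lesssim h\norm\mu_0|v|_1$. Since $h|v|_1\lesssim\norm v_0$ on $V_h$, this proves~\eqref{eq:ch}.
\end{proof}

\end{document}
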